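\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues for the two-jet Kolmogorov type flow]{A short proof of the nonexistence of nonzero eigenvalues for the two-jet Kolmogorov type flow on the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Miura proved that the perturbation operator in the Navier--Stokes equations linearized around the two-jet Kolmogorov type flow on the unit sphere has no nonzero eigenvalues. We give an elementary proof which treats all real and nonreal values at once. For each nonzero longitudinal wavenumber, the operator acts on the coefficients of degree at least three as a multiple of $S+S^\ast$, where $S$ is a shift with strictly increasing weights. Hence $\|Sv\|>\|S^\ast v\|$ for all $v\neq0$, whereas the two norms would agree for an eigenvector by the Pythagorean theorem. The same inequality leads to a short proof of the enhanced dissipation.
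\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

\subsection{Problem settings and results}
The motion of a viscous incompressible fluid on the unit sphere $S^2\subset\mathbb{R}^3$ is described by the vorticity form of the Navier--Stokes equations,
\begin{align*}
  \partial_t\omega+\nabla_{\mathbf{u}}\omega-\nu(\Delta+2)\omega = \mathrm{rot}\,\mathbf{f}, \quad \mathbf{u} = \mathbf{n}\times\nabla\Delta^{-1}\omega,
\end{align*}
with viscosity $\nu>0$, force $\mathbf{f}$, outer normal $\mathbf{n}$, and Laplace--Beltrami operator $\Delta$. Every multiple of the zonal spherical harmonic of degree two is a steady state for a suitable force, and is called the two-jet Kolmogorov type flow. In terms of the colatitude $\theta$ and the longitude $\varphi$, the linearization around it reads (see \cite[Section 7]{Miu21})
\begin{align*}
  \partial_t\omega = \mathcal{L}^{\nu,a}\omega = \nu A\omega-ia\Lambda\omega,
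\end{align*}
where $a\in\mathbb{R}$ measures the amplitude of the flow and
\begin{align*}
  A = \Delta+2, \quad \Lambda u = -i\partial_\varphi(\cos\theta\,Bu), \quad B = I+6\Delta^{-1}.
\end{align*}
These operators act in the space $L_0^2(S^2)$ of complex-valued square integrable functions of mean zero, with domains
\begin{align*}
  D(A) = L_0^2(S^2)\cap H^2(S^2), \quad D(\Lambda) = \{u\in L_0^2(S^2) \mid \partial_\varphi(\cos\theta\,u)\in L_0^2(S^2)\}.
\end{align*}
Our purpose is to give a simple proof of the main result of Miura \cite{Miu21}.

\begin{theorem}[{\cite[Theorem 1.3]{Miu21}}] \label{T:Main}
  If $u\in D(\Lambda)$ and $\mu\in\mathbb{C}\setminus\{0\}$ satisfy $\Lambda u=\mu u$, then $u=0$.
\end{theorem}

Miura used this theorem to establish the enhanced dissipation, and our method shortens that application too. Let $\mathbb{Q}$ be the orthogonal projection from $L_0^2(S^2)$ onto the closed span of the spherical harmonics $Y_n^m$ with $m\neq0$ and $n\geq3$.

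\begin{theorem} \label{T:EnDi}
  For all $\nu>0$, $a\in\mathbb{R}$, $t\geq0$, and $\omega_0\in L_0^2(S^2)$,
  \begin{align*}
    \|\mathbb{Q}e^{\frac{t}{\nu}\mathcal{L}^{\nu,a}}\omega_0\|_{L^2(S^2)} \leq \sqrt{6}\,\exp\left(-\frac{t}{96}\left|\frac{a}{\nu}\right|^{2/5}\right)\|\mathbb{Q}\omega_0\|_{L^2(S^2)}.
  \end{align*}
\end{theorem}

In particular, the operator norm of $\mathbb{Q}e^{\frac{t}{\nu}\mathcal{L}^{\nu,a}}$ tends to zero as $|a/\nu|\to\infty$, uniformly in $t\geq\tau$ for each $\tau>0$. This recovers \cite[Theorem 1.4]{Miu21} (see Remark \ref{R:Ker}). The interest of Theorem \ref{T:EnDi} lies in its proof and not in its rate, since Maekawa and Miura \cite{MaeMiu21} obtained the better exponent $1/2$ in place of $2/5$ by a much longer resolvent analysis.

\subsection{Idea of the proof of Theorem \ref{T:Main}}
On functions of longitudinal wavenumber $m\neq0$, the operator $\Lambda$ is tridiagonal in the basis $\{Y_n^m\}_n$. Since $B$ annihilates the harmonics of degree two, the equations for the coefficients of degree $n\geq3$ form a closed system. Symmetrizing it by $B^{1/2}$, we get the operator $m(S+S^\ast)$ with a weighted shift $S$. The key observation is that the weights of $S$ are \emph{strictly increasing}, because they are products of increasing factors coming from $\cos\theta$ and from $B$. Thus $Sv$ is longer than $S^\ast v$ for every $v\neq0$, and this is impossible if $Sv+S^\ast v$ is parallel to $v$.

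For comparison, the proof in \cite{Miu21} starts from the same tridiagonal structure but distinguishes three cases: $\mu/m$ nonreal, real of modulus at least one, and in $(-1,1)$. In the last case it splits $u$ at a large degree and reduces the lower part modulo $\mu/m-\cos\theta$. It then evaluates the result on the circle $\cos\theta=\mu/m$ by the Sobolev embedding, eliminates the upper part by an $L^\infty$-estimate and a Hardy type inequality, and ends with a downward induction. We need neither the case distinction nor any of these analytic tools. The only external input is the textbook material on $Y_n^m$ recalled in Section \ref{S:Pre}.

\subsection{Related literature}
Taylor \cite{Tay16} studied the linearized Euler equations around zonal flows through their matrices in the basis of spherical harmonics, and showed that the spectrum of $\Lambda$ is real. The exclusion of nonzero real eigenvalues is due to Miura \cite{Miu21}, and we know of no earlier simplification of his proof.

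The symmetrization by the energy--Casimir form $(Bu,u)$ is standard; see Lin and Xu \cite{LinXu19} and \cite[Section 6]{Miu21}. For the Kolmogorov flow on a flat torus, Yang, Wu, and Zhai \cite[Section 2]{YaWuZh26} write the symmetrized operator in terms of a weighted shift. That shift is bilateral and its weights are not monotone.

The principle that increasing weights exclude eigenvalues of $S+S^\ast$ is classical. It is an elementary case of Putnam's theory of positive commutators \cite{Put56,Put67}, and real parts of weighted shifts were studied in detail by Dombrowski and Fricke \cite{DomFri75} and Dombrowski \cite{Dom84}. We prove the little that we need of it. Our contribution is the observation that $\Lambda$ falls under this principle.

The proof of Theorem \ref{T:EnDi} uses a modified energy as in the hypocoercivity method of Villani \cite{Vil09}, which was applied to the plane Kolmogorov flow in \cite{BecWay13,WeiZha19}. Positive commutators were used for mixing layers by Grenier, Nguyen, Rousset, and Soffer \cite{GNRS18}.

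\subsection{Organization of the paper}
Section \ref{S:Pre} expresses $\Lambda$ in the basis of spherical harmonics. Theorems \ref{T:Main} and \ref{T:EnDi} are proved in Sections \ref{S:NoEi} and \ref{S:EnDi}, respectively.

\section{Preliminaries} \label{S:Pre}
We recall the following standard facts (see \cite[Chapter 5]{VaMoKh88}). The spherical harmonics $Y_n^m$, $n\geq0$, $|m|\leq n$, are smooth and form an orthonormal basis of $L^2(S^2)$. They satisfy $-\Delta Y_n^m=n(n+1)Y_n^m$ and $-i\partial_\varphi Y_n^m=mY_n^m$. With the convention $Y_n^m=0$ for $n<|m|$, we also have
\begin{align} \label{E:Rec}
  \cos\theta\,Y_n^m = a_nY_{n-1}^m+a_{n+1}Y_{n+1}^m, \quad a_n = \sqrt{\frac{n^2-m^2}{4n^2-1}} = \frac{1}{2}\sqrt{1-\frac{4m^2-1}{4n^2-1}}
\end{align}
for $n\geq|m|$. We work with one $m$ at a time and omit it from the notation for coefficients.

Put $b_0=0$ and $b_n=1-\frac{6}{n(n+1)}$ for $n\geq1$, so that
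\begin{align} \label{E:b}
  0 = b_2 < \tfrac{1}{2} = b_3 < b_4 < \dots < 1.
\end{align}
Let $u\in D(\Lambda)$ and $c_n=(u,Y_n^m)_{L^2(S^2)}$. Then $(Bu,Y_n^m)_{L^2(S^2)}=b_nc_n$ for $n\geq0$. Moving $-i\partial_\varphi$ and $\cos\theta$ onto $Y_n^m$ and using \eqref{E:Rec}, we get
\begin{align} \label{E:Coef}
  (\Lambda u,Y_n^m)_{L^2(S^2)} = m(a_nb_{n-1}c_{n-1}+a_{n+1}b_{n+1}c_{n+1}), \quad n\geq\max\{1,|m|\}.
\end{align}

\section{Nonexistence of nonzero eigenvalues} \label{S:NoEi}
Fix $m\neq0$ and set $N=\max\{3,|m|\}$. Let $\ell^2$ be the space of square summable sequences $v=(v_n)_{n\geq N}$, with inner product $(v,\tilde{v})=\sum_{n\geq N}v_n\overline{\tilde{v}_n}$ and norm $\|\cdot\|$. We introduce the weights
\begin{align*}
  w_n = a_n\sqrt{b_{n-1}b_n}, \quad n\geq N.
\end{align*}
The first one vanishes, since $b_2=0$ and $a_{|m|}=0$. Each of $a_n$, $b_{n-1}$, and $b_n$ is nonnegative and strictly increasing in $n\geq N$, by \eqref{E:Rec}, $4m^2-1>0$, and \eqref{E:b}. Hence
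\begin{align} \label{E:Mono}
  0 = w_N < w_{N+1} < w_{N+2} < \dots < \tfrac{1}{2}.
\end{align}
The shift $S$ with these weights and its adjoint are the bounded operators on $\ell^2$ given by
\begin{align*}
  (Sv)_n = w_nv_{n-1}, \quad (S^\ast v)_n = w_{n+1}v_{n+1}, \quad n\geq N,
\end{align*}
where $v_{N-1}=0$. By \eqref{E:Mono} they satisfy
\begin{align} \label{E:Key}
  \|Sv\|^2-\|S^\ast v\|^2 = \sum_{n\geq N}(w_{n+1}^2-w_n^2)|v_n|^2 > 0 \quad\text{for all}\quad v\neq0.
\end{align}
Define a bounded operator $T\colon L_0^2(S^2)\to\ell^2$ by $(Tu)_n=\sqrt{b_n}\,(u,Y_n^m)_{L^2(S^2)}$. Then \eqref{E:Coef}, multiplied by $\sqrt{b_n}$ for $n\geq N$, says that
\begin{align} \label{E:Inter}
  T\Lambda u = m(S+S^\ast)Tu, \quad u\in D(\Lambda).
\end{align}

\begin{proof}[Proof of Theorem \ref{T:Main}]
  Let $m\neq0$ and $v=Tu$. By \eqref{E:Inter},
  \begin{align*}
    Sv+S^\ast v = \frac{\mu}{m}\,v.
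  \end{align*}
  Assume that $v\neq0$. By this equation, the components of $Sv$ and $S^\ast v$ orthogonal to $v$ are opposite to each other. Their components along $v$ have the same length, because $(S^\ast v,v)=\overline{(Sv,v)}$. The Pythagorean theorem gives $\|Sv\|=\|S^\ast v\|$, contrary to \eqref{E:Key}. Hence $v=0$, that is, $c_n=(u,Y_n^m)_{L^2(S^2)}$ vanishes for all $n\geq3$.

  It remains to consider $c_1$ when $|m|=1$ and $c_2$ when $|m|=1,2$. Taking $n=1$ and then $n=2$ in \eqref{E:Coef}, and recalling that $b_0=b_2=0$ and $\mu\neq0$, we find successively
  \begin{align*}
    \mu c_1 = 0, \quad \mu c_2 = m(a_2b_1c_1+a_3b_3c_3) = 0.
  \end{align*}
  Finally, for $m=0$, \eqref{E:Coef} reads $\mu c_n=0$ for all $n\geq1$. Thus every coefficient of $u$ vanishes.
\end{proof}

\begin{remark} \label{R:Ker}
  The first paragraph of the proof does not use $\mu\neq0$, so $\Lambda u=0$ implies $\mathbb{Q}u=0$. Let $\mathcal{X}$ be the closed span of $Y_n^m$ with $m\neq0$ and $n\geq2$. Since $BY_2^m=0$, it follows that the kernel of $\Lambda$ in $\mathcal{X}$ is spanned by $Y_2^m$, $|m|=1,2$. Hence $\mathbb{Q}|_{\mathcal{X}}$ is the orthogonal projection onto the orthogonal complement of this kernel, which is the projection appearing in \cite[Theorem 1.4]{Miu21}.
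\end{remark}

\section{Application to the enhanced dissipation} \label{S:EnDi}
The quantity \eqref{E:Key} also appears in the time derivative of $(Sv,v)$ along the linearized flow. We use this fact to build a Lyapunov function.

\begin{proof}[Proof of Theorem \ref{T:EnDi}]
  The operator $A$ is self-adjoint and nonpositive, and the first order operator $\Lambda$ is $A$-bounded with relative bound zero. Such a perturbation of $A$ generates an analytic semigroup (see \cite[Section III.2]{EngNag00}). Thus, with $\alpha=a/\nu$, the function $\omega(t)=e^{\frac{t}{\nu}\mathcal{L}^{\nu,a}}\omega_0$ is continuous in $L_0^2(S^2)$ for $t\geq0$, and for $t>0$ it is of class $C^1$, belongs to $D(A)$, and solves $\partial_t\omega=A\omega-i\alpha\Lambda\omega$.

  Fix $m\neq0$ and let $v(t)=T\omega(t)$. By \eqref{E:Inter},
  \begin{align*}
    v' = -Dv-i\alpha m(S+S^\ast)v, \quad (Dv)_n = d_nv_n, \quad d_n = n(n+1)-2.
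  \end{align*}
  Since $S+S^\ast$ is self-adjoint and $\frac{d}{dt}(Sv,v)=(v',S^\ast v)+(Sv,v')$, we obtain
  \begin{align} \label{E:Deri}
    \frac{d}{dt}\|v\|^2 = -2(Dv,v), \quad \frac{d}{dt}(Sv,v) = i\alpha m\bigl(\|Sv\|^2-\|S^\ast v\|^2\bigr)-R,
  \end{align}
  where $R=\sum_{n\geq N}(d_n+d_{n+1})w_{n+1}v_n\overline{v_{n+1}}$. For $n\geq N$ we have $w_{n+1}\leq1/2$ and $d_n\leq d_{n+1}\leq2d_n$, and so
  \begin{align} \label{E:Rem}
    |R| \leq \frac{1}{4}\sum_{n\geq N}\bigl(3d_n|v_n|^2+2d_{n+1}|v_{n+1}|^2\bigr) \leq \frac{5}{4}(Dv,v).
  \end{align}
  Let $E=\|v\|^2-\mathrm{sgn}(\alpha m)\,\mathrm{Im}(Sv,v)$. Then $\frac{1}{2}\|v\|^2\leq E\leq\frac{3}{2}\|v\|^2$ because $\|Sv\|\leq\frac{1}{2}\|v\|$, and \eqref{E:Key}, \eqref{E:Deri}, and \eqref{E:Rem} yield
  \begin{align} \label{E:Lyap}
    E' \leq -\frac{3}{4}\sum_{n\geq N}\bigl\{d_n+|\alpha|(w_{n+1}^2-w_n^2)\bigr\}|v_n|^2.
  \end{align}
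  For $n\geq N$ we have $d_n\geq n^2$ and, by \eqref{E:Rec} and \eqref{E:b},
  \begin{align*}
    w_{n+1}^2-w_n^2 \geq b_nb_{n+1}(a_{n+1}^2-a_n^2) \geq \frac{4m^2-1}{4(2n-1)(2n+1)(2n+3)} \geq \frac{1}{24n^3}.
  \end{align*}
  Since $\max\{n^2,|\alpha|n^{-3}\}\geq|\alpha|^{2/5}$, the expression in braces in \eqref{E:Lyap} is at least $|\alpha|^{2/5}/24$. Therefore $E'\leq-|\alpha|^{2/5}E/48$, and
  \begin{align*}
    \|v(t)\|^2 \leq 3\exp\left(-\frac{|\alpha|^{2/5}t}{48}\right)\|v(0)\|^2, \quad t\geq0.
  \end{align*}
  We sum over $m\neq0$, use $1/2\leq b_n\leq1$ for $n\geq3$, and take the square root to complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BecWay13}
M.~Beck and C.~E. Wayne, Metastability and rapid convergence to quasi-stationary bar states for the two-dimensional Navier--Stokes equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{143} (2013), 905--927.

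\bibitem{Dom84}
J.~Dombrowski, Tridiagonal matrix representations of cyclic self-adjoint operators, \emph{Pacific J. Math.} \textbf{114} (1984), 325--334.

\bibitem{DomFri75}
J.~Dombrowski and G.~H. Fricke, The absolute continuity of phase operators, \emph{Trans. Amer. Math. Soc.} \textbf{213} (1975), 363--372.

\bibitem{EngNag00}
K.-J. Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{GNRS18}
E.~Grenier, T.~T. Nguyen, F.~Rousset, and A.~Soffer, Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method, arXiv:1804.08291.

\bibitem{LinXu19}
Z.~Lin and M.~Xu, Metastability of Kolmogorov flows and inviscid damping of shear flows, \emph{Arch. Ration. Mech. Anal.} \textbf{231} (2019), 1811--1852.

\bibitem{MaeMiu21}
Y.~Maekawa and T.-H. Miura, Rate of the enhanced dissipation for the two-jet Kolmogorov type flow on the unit sphere, arXiv:2109.13435.

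\bibitem{Miu21}
T.-H. Miura, Linear stability and enhanced dissipation for the two-jet Kolmogorov type flow on the unit sphere, arXiv:2105.07964.

\bibitem{Put56}
C.~R. Putnam, On commutators and Jacobi matrices, \emph{Proc. Amer. Math. Soc.} \textbf{7} (1956), 1026--1030.

\bibitem{Put67}
C.~R. Putnam, \emph{Commutation Properties of Hilbert Space Operators and Related Topics}, Springer, New York, 1967.

\bibitem{Tay16}
M.~Taylor, Euler equation on a rotating surface (with an appendix by J.~L. Marzuola and M.~Taylor), \emph{J. Funct. Anal.} \textbf{270} (2016), 3884--3945; arXiv:1508.04196.

\bibitem{VaMoKh88}
D.~A. Varshalovich, A.~N. Moskalev, and V.~K. Khersonskii, \emph{Quantum Theory of Angular Momentum}, World Scientific, 1988.

\bibitem{Vil09}
C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} \textbf{202} (2009), no.~950.

\bibitem{WeiZha19}
D.~Wei and Z.~Zhang, Enhanced dissipation for the Kolmogorov flow via the hypocoercivity method, \emph{Sci. China Math.} \textbf{62} (2019), 1219--1232.

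\bibitem{YaWuZh26}
W.~Yang, J.~Wu, and X.~Zhai, Sharp linear stability and the absence of enhanced dissipation for Kolmogorov flow in the 2D Navier--Stokes equations with horizontal dissipation, arXiv:2609.34610.

\end{thebibliography}

\end{document}
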